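\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\one}{\mathbf{1}}

\title{Packing anchored rectangles online}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice reveals $n$ points of the unit square one at a time, the origin among
them. Bob answers each point at once with an empty axis-aligned rectangle
whose lower left corner is that point, and his rectangles must not overlap.
Dumitrescu and T\'oth proved that Bob can cover a constant area if he sees all
the points in advance, and asked whether he can do so in this multi-round game.
We show that he cannot, and we determine the value of the game asymptotically:
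it is $(1+o(1))/(2\ln\ln n)$.
\end{abstract}

\section{Introduction}

Let $S$ be a finite set of points in $U=[0,1]^2$ that contains the origin. An
\emph{anchored rectangle packing} assigns to each $s\in S$ an axis-aligned
rectangle in $U$ with lower left corner $s$, so that the interiors of the
rectangles are pairwise disjoint and avoid $S$. Freedman~\cite[p.~345]{Tu69}
asked whether some such packing always covers half of $U$. Dumitrescu and
T\'oth~\cite{DT15} proved that a positive constant area can be covered. Their
algorithm first sorts the points, so it needs the whole of $S$ before it
chooses a single rectangle. They proposed the following game, in which this
information is withheld.

In round $i=1,\ldots,n$, Alice picks a point $s_i\in U$ that lies in none of
Bob's rectangles. Bob then picks a closed axis-aligned rectangle
$r_i\subseteq U$ with lower left corner $s_i$. It may be degenerate. Its
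interior must be disjoint from the interiors of $r_1,\ldots,r_{i-1}$ and, as in
the one-round problem, must contain none of $s_1,\ldots,s_{i-1}$. One of
Alice's points must be the origin. In the \emph{$n$-round game} both players
know $n$. Let $v(n)$ be its value, that is, the supremum of the total areas
that Bob can guarantee. In the \emph{unlimited game}, $n$ is not announced, and
play ends with the round in which Alice picks the origin.

Dumitrescu and T\'oth showed that a Bob who always takes a largest available
rectangle can be held to an arbitrarily small area~\cite[Theorem~2]{DT15}. They
left open, for both games, whether some other strategy secures a constant area.

\paragraph{Outline.}
We answer this question in the negative, and prove the sharp estimate
\[
 \frac{1}{v(n)}=2\ln\ln n+O(\ln\ln\ln n).
\]
In particular, Bob can guarantee no positive area in the unlimited game.
Freedman's question itself concerns the one-round problem, and we do not settle
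it.

Section~\ref{sec:bob} gives Bob's strategy. It is the {\sc TilePacking}
algorithm of~\cite{DT15}, run in the order of arrival, and it does not depend
on $n$. We analyze it by arranging its tiles in a tree and charging them to the
light edges of this tree.

Section~\ref{sec:alice} gives Alice's strategy. She creates regions under a
hyperbola, in which the lower left corner has only small rectangles. The
difficulty is to keep Bob out of these regions later on. Points do not protect
them, since thin rectangles pass between points; only Bob's own rectangles can
serve as walls. A greedy Bob builds such walls on request, but an arbitrary Bob
may refuse, or may build them only in part. Alice therefore plays in thin
bands, and within a band she plays only underneath a wall that Bob has already
built there. If he does not extend the wall, he forfeits the area beyond its
end. If he does, she starts again under the longer wall, in a much thicker
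strip that makes her earlier losses negligible.

\paragraph{Related work.}
For the one-round problem, the bound $0.09121$ of~\cite{DT15} was raised to
$0.1039$ by Hoeksma and Maat~\cite{HM21} and to $0.39$ by
Damerius et al.~\cite{DKKS21}. Balas et al.~\cite{BDT17} studied packings in
which any corner of a rectangle may be its anchor.

The closest precursor of our lower bound is due to Christ et al.~\cite{CFG+11}.
Before a constant bound was known, they proved that Alice needs at least
$2^{2^{k/2}}$ points to hold Bob to $1/k$ in the one-round problem, for large
$k$. Their recursive decomposition is the tiling obtained by processing the
points from top to bottom. Thus the order of magnitude $1/\log\log n$, for that
order of arrival, is theirs. So is the observation that a staircase with no
large rectangle cannot leave almost all the remaining area to one subproblem.
Section~\ref{sec:bob} treats every order of arrival and obtains the optimal
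constant. The idea of fencing off hyperbolic staircases with Bob's rectangles
comes from the argument against the greedy strategy in~\cite{DT15}. We know of
no earlier upper bound that tends to zero and holds against every strategy.

\section{Constructing a rectangle packing online}\label{sec:bob}

Write $x(p)$ and $y(p)$ for the coordinates of a point $p$. We say that $q$
\emph{dominates} $p$, and write $p\preceq q$, if $x(p)\le x(q)$ and
$y(p)\le y(q)$. Following~\cite{DT15}, define the \emph{tile} of $s_i$ by
\[
 t_i=\{z\in[0,1)^2:\ s_i\preceq z,\ \text{and } s_j\not\preceq z
 \text{ for all } j<i\}.
\]
The tiles partition $[0,1)^2$, because the origin is played. A nonempty tile is
a staircase polygon of positive area: if $z\in t_i$ and
$s_i\preceq z'\preceq z$, then $z'\in t_i$. Bob knows $t_i$ in round $i$.

\begin{quote}
{\sc TilePacking.} If $t_i$ is empty, let $r_i=\{s_i\}$. Otherwise let $r_i$ be
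a rectangle of maximum area with lower left corner $s_i$ whose interior lies in
$t_i$.
\end{quote}

This move is legal, since $t_i$ avoids all earlier points and rectangles. For
the rest of this section we consider only indices whose tiles are nonempty. Put
$A_i=\area(r_i)>0$.

\paragraph{The tree of tiles.}
Suppose that $s_i$ is not the origin. Since $t_i\ne\emptyset$, the origin is
played after $s_i$. The \emph{parent} of $i$ is the least $j>i$ with
$s_j\preceq s_i$. The tile $t_j$ is nonempty. Indeed, if $s_k\preceq s_j$ for
some $k<j$, then $k<i$ contradicts $t_i\ne\emptyset$, $k=i$ contradicts
$s_i\ne s_j$, and $k>i$ contradicts the choice of $j$. We obtain a tree with at
most $n$ nodes, rooted at the index of the origin. The point of each node
dominates the points of its ancestors.

Let $B_j$ be the half-open bounding box of $t_j$. Its lower and left sides are
the lower and left sides of $t_j$.

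\begin{lemma}\label{lem:box}
Every point of $B_j$ lies in $t_j$ or in the tile of a descendant of $j$.
\end{lemma}
\begin{proof}
Let $z\in B_j$. Consider any node $i<j$ with $s_i\preceq z$. The points
$(x(s_j),y(z))$ and $(x(z),y(s_j))$ belong to $t_j$, so neither dominates
$s_i$. Hence $x(s_j)<x(s_i)$ and $y(s_j)<y(s_i)$. It follows that the parent
$i'$ of $i$ satisfies $i'\le j$, and also $s_{i'}\preceq z$. Now start from the
node whose tile contains $z$; it is at most $j$, since $s_j\preceq z$. Passing
repeatedly to the parent, we arrive at $j$.
\end{proof}

As in the heavy path decomposition of Sleator and Tarjan~\cite{ST83}, choose
for every non-leaf node a \emph{heavy} child whose subtree has the most nodes.
The edges to the other children are \emph{light}. The subtree size at least
doubles when we go up a light edge, so a path to the root has at most
$\log_2 n$ light edges. If $j$ is a leaf, let $L_j=B_j$. If $j$ has heavy child
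$i$, let
\[
 L_j=\{z\in B_j: s_i\not\preceq z\}.
\]
In both cases $t_j\subseteq L_j$, and $L_j$ is a union of at most two
rectangles with lower left corner $s_j$.

\begin{lemma}\label{lem:light}
$\sum_j\area(L_j)\le 1+\log_2 n$.
\end{lemma}
\begin{proof}
Let $z\in t_k\cap L_j$ with $k\ne j$. By Lemma~\ref{lem:box}, $k$ is a
descendant of $j$. It is not in the subtree of the heavy child $i$ of $j$, for
then $s_i\preceq s_k\preceq z$. So $j$ is the upper end of a light edge on the
path from $k$ to the root. Therefore $z$ lies in at most $1+\log_2 n$ of the
sets $L_j$.
\end{proof}

The next lemma uses the hyperbola estimate of~\cite[Lemma~2]{DT15}.

\begin{lemma}\label{lem:hyp}
$\area(t_j)\le 2A_j\bigl(1+\ln(\area(L_j)/A_j)\bigr)$.
\end{lemma}
\begin{proof}
Translate $s_j$ to the origin. Every $(x,y)\in t_j$ satisfies $xy\le A_j$. In a
rectangle $[0,a)\times[0,b)$, the region $xy\le A_j$ has area
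$A_j(1+\ln(ab/A_j))$ if $ab\ge A_j$, and at most $A_j$ otherwise. Apply this to
each of the rectangles that form $L_j$, noting that both $ab$ and $A_j$ are at
most $\area(L_j)$.
\end{proof}

\begin{theorem}\label{thm:bob}
For any $n$ points, in any order, {\sc TilePacking} covers an area $\alpha$
with
\[
 1/\alpha\le 2\ln\ln n+2\ln\ln\ln n+O(1).
\]
\end{theorem}
\begin{proof}
We have $\alpha=\sum_jA_j$. Put $b=1+\log_2n$. Sum the inequality of
Lemma~\ref{lem:hyp} over $j$, and apply Jensen's inequality with the weights
$A_j/\alpha$. By Lemma~\ref{lem:light},
\[
 1\le 2\alpha\left(1+\ln\frac{\sum_j\area(L_j)}{\alpha}\right)
  \le 2\alpha\left(1+\ln\frac b\alpha\right).
\]
Thus $w=1/\alpha$ satisfies $w\le 2+2\ln b+2\ln w$. Since $2\ln w\le w/2+1$, we
first get $w\le 6+4\ln b$, and then $w\le 2+2\ln b+2\ln(6+4\ln b)$.
\end{proof}

\section{A strategy for Alice}\label{sec:alice}

In Section~\ref{ssec:half} we replace the game by a variant that is better
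suited to recursion. We then show how Alice can turn any strategy into a
slightly better one. She uses the given strategy to fill thin bands
(Section~\ref{ssec:band}), and arranges the bands along a hyperbola to form a
shell (Section~\ref{ssec:shell}). In Section~\ref{ssec:iter} we nest the shells
and iterate the improvement.

\subsection{The half-open game}\label{ssec:half}

The \emph{half-open game} is played on a board $R=[x_0,x_1)\times[y_0,y_1)$.
Alice picks points of $R$, none of which may dominate an earlier one. Bob
answers a point $p$ either with the empty set or with a rectangle
$[x(p),x')\times[y(p),y')\subseteq R$. This rectangle must be disjoint from his
earlier rectangles and must contain no earlier point, not even on its left or
lower side. The game ends when Alice picks the corner $(x_0,y_0)$.

A \emph{$(\rho,N)$-strategy} is a strategy for Alice that ends the game within
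$N$ rounds and holds Bob's total area to at most $\rho\cdot\area(R)$, whatever
he does. By scaling the axes, its existence does not depend on $R$. Picking the
corner at once is a $(1,1)$-strategy.

\begin{lemma}\label{lem:reduce}
If Alice has a $(\rho,n)$-strategy, then $v(n)\le\rho$.
\end{lemma}
\begin{proof}
Fix $1>\tau>\tau_1>\cdots>\tau_n=0$, and let $\one=(1,1)$. Alice simulates the
half-open game on $[0,1-\tau)^2$. When her strategy picks $p_i$, she plays
$s_i=p_i+\tau_i\one$. For $j<i$, some coordinate of $p_i$ is smaller than that
of $p_j$. The same is then true of $s_i$ and $s_j$, so $s_i\notin r_j$ and the
move is legal.

Let $z_i$ be the upper right corner of Bob's rectangle $r_i$. Alice records as
his answer the half-open rectangle $r_i'$ with corners $p_i$ and
$z_i-\tau\one$, which is empty if one of its side lengths is not positive. If
$w\in r_i'$ and $\tau_i<t\le\tau$, then $w+t\one$ is an interior point of
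$r_i$. Taking $t=\tau$ shows that the sets $r_i'$ are pairwise disjoint. Taking
$t=\tau_j$ shows that $p_j\notin r_i'$ for $j<i$. So the recorded answers are
legal. Moreover, $\area(r_i)\le\area(r_i')+2\tau$.

If the simulated game ends in round $k<n$, then $s_k=\tau_k\one$, and Alice
continues with $s_i=\tau_i\one$ for $i>k$. Each remaining rectangle avoids
$s_k$ in its interior, so its area is at most $\tau$. In all cases $s_n$ is the
origin, and Bob covers at most $\rho+2n\tau$. Here $\tau$ is arbitrarily small.
\end{proof}

From now on we consider only the half-open game. Alice can \emph{run} a
$(\rho,N)$-strategy in a half-open rectangle $Q$ contained in the board, by
treating the intersections of Bob's rectangles with $Q$ as his answers. These
are legal answers on the board $Q$. Hence the rectangles chosen during the run
cover at most $\rho\cdot\area(Q)$ inside $Q$, although they may extend above
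$Q$ and to its right. The last point of the run is the lower left corner of
$Q$.

\subsection{Filling a band}\label{ssec:band}

The next lemma confines Bob to a thin horizontal band. It also charges Alice
almost nothing for the part of the band to the left of a prescribed abscissa
$\xi$.

\begin{lemma}\label{lem:band}
Assume that Alice has a $(\rho,N)$-strategy, where $0<\rho\le1$. Let
$0<\delta\le1/2$ and $m=\lceil\rho^{-1}\ln(1/\delta)\rceil$. Consider a
position on the board $[0,1)^2$ in which $(x,y)$ has been played and every
point played has ordinate at least $y$. Let $x\le\xi\le\rho/2$ and $0<h<y$.
Then Alice can make at most $(m+2)N$ further moves so that the following hold.
\begin{enumerate}
\item[(i)] Her last point is $(x',y')$, where $x\le x'\le\xi$ and
$\frac12h\delta^{m+1}\le y-y'\le h$.
\item[(ii)] Her new points and Bob's new rectangles lie in the band
$[x,1)\times[y',y)$.
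\item[(iii)] The new rectangles have total area at most
$\bigl(\rho(1-\xi)+3\delta\bigr)(y-y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le i\le m+1$, put $h_i=\frac12h\delta^{m+1-i}$. These numbers sum to at
most $h$. Let $y_0=y$ and $y_{i+1}=y_i-h_i$. Alice proceeds in steps.

\begin{quote}
\emph{Step $0$.} Play $(x,y_1)$. If Bob's rectangle is empty or has width at
most $\rho/2$, stop. Otherwise let $f_1$ be the abscissa of its right side.
Note that $f_1>\xi$.

\emph{Step $i\ge1$.} Run the $(\rho,N)$-strategy in
$Q_i=[\xi,f_i)\times[y_{i+1},y_i)$. Let $f_{i+1}$ be the maximum of $f_i$ and
the abscissae of the right sides of the nonempty rectangles chosen in this
step. Stop if
\begin{equation}\label{eq:stop}
 f_{i+1}-f_i\le\rho(1-f_i)+\delta.
\end{equation}
\end{quote}

The points of each step are strictly lower than all points played before that
step, so the moves are legal. If \eqref{eq:stop} fails, then
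$1-f_{i+1}\le(1-\rho)(1-f_i)$. Hence, if step $m+1$ is reached, we have
$1-f_{m+1}\le(1-\rho)^m\le\delta$, and \eqref{eq:stop} holds there. Let
$k\le m+1$ be the last step, and put $y'=y_{k+1}$. The last point is $(x,y')$
if $k=0$, and $(\xi,y')$ otherwise. This proves~(i) and the bound on the number
of moves.

For (ii) we must show that no new rectangle extends above the level $y$. This
is true in step $0$, since that rectangle cannot contain $(x,y)$. Let
$1\le i\le k$. Assume inductively that the rectangles of steps $0,\ldots,i-1$
lie in the strip $[0,1)\times[y_i,y)$, and that their projections on the
$x$-axis cover $[x,f_i)$. This holds for $i=1$. Every point of step $i$ lies in
$Q_i$, hence vertically below one of these rectangles. Its own rectangle is
disjoint from that one, and so it stays below the level $y$. Also, every
rectangle of step $i$ starts to the left of $f_i$. After step $i$, the
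projections therefore cover $[x,f_{i+1})$. This completes the induction.

It remains to prove (iii). If $k=0$, Bob gains at most
$\rho h_0/2\le\rho(1-\xi)h_0$. Let $k\ge1$. The part of the band above the
level $y_k$ has area at most $h_0+\cdots+h_{k-1}\le2\delta h_k$, and we concede
all of it. Among the new rectangles, only those of step $k$ meet the rest of
the band. There they cover nothing to the left of $Q_k$, at most
$\rho(f_k-\xi)h_k$ inside $Q_k$, and at most $(f_{k+1}-f_k)h_k$ to the right of
$Q_k$. By \eqref{eq:stop}, the total is at most
\[
 \bigl(2\delta+\rho(f_k-\xi)+\rho(1-f_k)+\delta\bigr)h_k
 =\bigl(\rho(1-\xi)+3\delta\bigr)h_k .
\]
Since $h_k\le y-y'$, we are done.
\end{proof}

The lemma also holds with the two coordinates interchanged, in which case it
produces a vertical band.

\subsection{Filling a shell}\label{ssec:shell}

For $0<\rho\le1$, define
\[
 \eta=\eta(\rho)=\frac\rho2\,e^{-1/(2\rho)} .
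\]
The \emph{shell} $[0,1)^2\setminus[\eta,1)^2$ has area $2\eta-\eta^2$. We show
that, with a $(\rho,N)$-strategy at her disposal, Alice can hold Bob to less
than a $\rho$-fraction of this area. All implied constants below are absolute.

\begin{lemma}\label{lem:shell}
Assume that Alice has a $(\rho,N)$-strategy, where $0<\rho\le1$. Consider a
position on the board $[0,1)^2$ in which $(\eta,\eta)$ has been played and all
points played lie in $[\eta,1)^2$. Then Alice can end the game in at most
$e^{O(\rho^{-3})}N$ further moves, so that Bob's new rectangles have total area
at most
\[
 \rho(2\eta-\eta^2)-\tfrac12\rho\eta^2 .
\]
\end{lemma}
\begin{proof}
Put $h=\eta^2/8$ and $\delta=\rho\eta/24$. For $t>0$, let
$\varphi(t)=\min\{\eta^2/t,\ \rho/2\}$. This function is non-increasing, and
$\varphi(\eta)=\eta$. By the choice of $\eta$,
\begin{equation}\label{eq:int}
 \int_0^\eta\varphi(t)\,{\rm d}t=\eta^2\left(1+\ln\frac{\rho}{2\eta}\right)
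 =\eta^2+\frac{\eta^2}{2\rho}.
\end{equation}

\emph{The horizontal bands.} Start with $(x,y)=(\eta,\eta)$. While $y>h$, Alice
applies Lemma~\ref{lem:band} with $\xi=\varphi(y)$, and replaces $(x,y)$ by
$(x',y')$. The hypothesis $x\le\xi$ is maintained, because
$x'\le\varphi(y)\le\varphi(y')$. The bands cover the levels from $\eta$ down to
some $y^*\in(0,h]$, and all their points have abscissa at least $\eta$.

For $t$ between the levels $y'$ and $y$ of a band, we have
$\varphi(y)\ge\varphi(t+h)$. Summing over the bands and using
$\varphi\le1/2$, we get
\[
 \sum\varphi(y)(y-y')\ge\int_{y^*}^{\eta}\varphi(t+h)\,{\rm d}t
 \ge\int_{2h}^{\eta}\varphi(t)\,{\rm d}t
 \ge\int_0^\eta\varphi(t)\,{\rm d}t-h .
\]
By Lemma~\ref{lem:band}(iii) and \eqref{eq:int}, Bob's gain in these bands is
at most
\begin{equation}\label{eq:rows}
 \rho\eta-\rho\eta^2-\tfrac12\eta^2+\rho h+3\delta\eta .
\end{equation}

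\emph{The vertical bands.} Every point played so far has abscissa at least
$\eta$. So Alice can repeat the construction with the coordinates interchanged,
starting again from $(\eta,\eta)$. Bob's gain is again at most \eqref{eq:rows}.

\emph{The corner.} Finally, Alice plays the origin. Suppose that Bob answers
with $[0,a)\times[0,b)$. We claim that $ab\le\eta^2$. This rectangle does not
contain $(\eta,\eta)$, so by symmetry we may assume $b\le\eta$. If $b\le h$,
then $ab\le h\le\eta^2$. Otherwise some horizontal band has levels
$y'<b\le y$. The rectangle does not contain the last point $(x',y')$ of that
band. Hence $a\le x'\le\varphi(y)\le\eta^2/b$, as claimed.

Altogether, Bob gains at most $\eta^2$ plus twice \eqref{eq:rows}, that is,
\[
 2\rho\eta-2\rho\eta^2+2\rho h+6\delta\eta
 =\rho(2\eta-\eta^2)-\tfrac12\rho\eta^2 .
\]

To count the moves, note that $\ln(1/h)$ and $\ln(1/\delta)$ are
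$O(\rho^{-1})$, so that $m=O(\rho^{-2})$ in Lemma~\ref{lem:band}. Every band
has thickness at least $\frac12h\delta^{m+1}=e^{-O(\rho^{-3})}$. There are thus
$e^{O(\rho^{-3})}$ bands, each with at most $(m+2)N$ points.
\end{proof}

\subsection{Iterating the improvement}\label{ssec:iter}

One shell saves an area of order $\rho\eta^2$. By nesting about $1/\eta$
shells, Alice saves order $\rho\eta$ with hardly more points. This step is what
makes her bound match the leading constant in Theorem~\ref{thm:bob}.

\begin{lemma}\label{lem:improve}
If Alice has a $(\rho,N)$-strategy with $0<\rho\le1$, then she has a
$(\rho',N')$-strategy with $\rho'=\rho(1-\eta(\rho)/5)$ and
$N'\le e^{O(\rho^{-3})}N$.
\end{lemma}
\begin{proof}
Let $J=\lceil1/\eta\rceil$. For $0\le j\le J$, put $\sigma_j=(1-\eta)^{J-j}$
and $U_j=[1-\sigma_j,1)^2$. The board is $U_J$. A rectangle of Bob whose lower
left corner lies in $U_j$ is contained in $U_j$. Alice runs the given strategy
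in $U_0$. Then, for $j=1,\ldots,J$, she applies Lemma~\ref{lem:shell} scaled to
$U_j$. This is possible because the scaling maps $[\eta,1)^2$ to $U_{j-1}$,
whose lower left corner has just been played. Bob gains at most
\[
 \rho\sigma_0^2+\sum_{j=1}^J
 \left(\rho(\sigma_j^2-\sigma_{j-1}^2)-\tfrac12\rho\eta^2\sigma_j^2\right)
 =\rho-\frac{\rho\eta^2}{2}\cdot\frac{1-(1-\eta)^{2J}}{2\eta-\eta^2}
 \le\rho-\frac{1-e^{-2}}{4}\,\rho\eta ,
\]
and $(1-e^{-2})/4>1/5$. The bound on $N'$ follows from $J=e^{O(1/\rho)}$.
\end{proof}

\begin{lemma}\label{lem:count}
There is a constant $C$ such that, for every $0<\eps\le1/2$, Alice has an
$(\eps,N)$-strategy with $\ln N\le C\eps^{-5}e^{1/(2\eps)}$.
\end{lemma}
\begin{proof}
Start from the $(1,1)$-strategy, and apply Lemma~\ref{lem:improve} as long as
$\rho>\eps$. The function $\eta$ is increasing, so each application multiplies
$\rho$ by at most $1-\eta(\eps)/5$. The number of applications is therefore at
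most
\[
 1+\frac{5\ln(1/\eps)}{\eta(\eps)}=O\bigl(\eps^{-2}e^{1/(2\eps)}\bigr).
\]
Each of them increases $\ln N$ by $O(\eps^{-3})$.
\end{proof}

We can now combine the strategies of the two players.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, the value of the $n$-round game satisfies
\[
 2\ln\ln n-12\ln\ln\ln n\ \le\ \frac1{v(n)}\ \le\ 2\ln\ln n+3\ln\ln\ln n .
\]
In the unlimited game, for every $\eps>0$, Alice has a strategy that holds Bob
to an area of at most $\eps$.
\end{theorem}
\begin{proof}
The second inequality follows from Theorem~\ref{thm:bob}. For the first, put
$\ell=\ln\ln n$ and $1/\eps=2\ell-12\ln\ell$. For large $n$,
\[
 C\eps^{-5}e^{1/(2\eps)}\le C(2\ell)^5\,\ell^{-6}\ln n\le\ln n .
\]
By Lemmas~\ref{lem:count} and~\ref{lem:reduce}, $v(n)\le\eps$. The strategy in
the proof of Lemma~\ref{lem:reduce} plays the origin in the last round, so
Alice can use it in the unlimited game too, with $n$ as large as she likes.
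\end{proof}

\section{Conclusion}

We have shown that no strategy secures a constant area in either multi-round
game, and that {\sc TilePacking}, with its sorting step omitted, is
asymptotically optimal in the $n$-round game. Alice never plays a point that
dominates an earlier one. So it does not help Bob to be promised an order of
arrival that is compatible with dominance, as the sweep order of~\cite{DT15}
is.

\paragraph{Competitive ratio.}
Every finite subset of $[0,1)^2$ that contains the origin admits an anchored
rectangle packing of area at least $0.39$~\cite[Theorem~1]{DKKS21}. This
applies to the points that Alice ends up playing. Since the offline optimum is
also at most $1$, Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
On inputs of $n$ points, the best competitive ratio of a deterministic online
algorithm for anchored rectangle packing lies between $(0.78-o(1))\ln\ln n$ and
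$(2+o(1))\ln\ln n$.
\end{corollary}

\paragraph{Higher dimensions.}
Alice's bound carries over to anchored boxes in $[0,1]^d$, for every $d\ge3$.
In the proof of Lemma~\ref{lem:reduce}, she appends $d-2$ zero coordinates to
each $p_i$ and takes $\one=(1,\ldots,1)$. She records as Bob's answer the
intersection of the shrunken box $r_i'$ with the plane of the first two
coordinates. The volume of $r_i$ exceeds the area of this answer by at most
$d\tau$. We do not know the order of magnitude of the value for $d\ge3$.

\paragraph{Randomized strategies.}
Alice's guarantee holds for every sequence of answers, so randomization does
not help Bob as long as she sees his rectangles. She does need to see them in
Lemma~\ref{lem:band}. We leave open whether a randomized Bob can cover a
constant expected area when she must fix in advance a sequence in which no
point dominates an earlier one.

\end{document}
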